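\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title{Path-connectedness of the moduli spaces of conformally flat four-manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the moduli space of locally conformally flat metrics
with positive scalar curvature on any closed four-manifold is empty or
path-connected. Every such metric can be deformed, keeping both
properties, to a conformal connected sum of copies of $\Sp^4$,
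$\mathbb{RP}^4$ and compact quotients of $\Sp^3\times\RR$, and the
deformation class of this sum depends only on the homeomorphism type
of the manifold.
\end{abstract}

\section{Introduction}

A Riemannian metric is called conformally flat if near every point it
is a functional multiple of a flat metric. For a closed connected
manifold $M$, let $\mathcal{R}(M)$ be the space of conformally flat
metrics on $M$ whose scalar curvature $R$ is positive, with the
$C^\infty$ topology. The quotient $\mathcal{R}(M)/\mathrm{Diff}(M)$ is
the moduli space of these metrics. In dimension four they are related
to positive isotropic curvature (PIC) by the implications
$$
\text{conformally flat and } R>0\ \Rightarrow\ \text{PIC}\
\Rightarrow\ R>0 .
$$

The individual metrics are described by Kleinian groups. For a
discrete group $\Gamma$ of isometries of the hyperbolic space $\HH^5$,
let $\Lambda\subset\Sp^4$ be its limit set,
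$\Omega=\Sp^4\setminus\Lambda$ its domain of discontinuity and
$\delta(\Gamma)$ its critical exponent. The injectivity of the
developing map \cite{SY}, the determination of the sign of the scalar
curvature by $\delta$ \cite{Na} and a criterion for convex
cocompactness \cite{Iz4} together give

\vspace{0.2cm}

\textbf{Theorem (Schoen-Yau, Nayatani, Izeki).} \textit{A closed
conformally flat four-manifold $M$ with positive scalar curvature is
conformally diffeomorphic to $\Omega/\Gamma$, where
$\Gamma\cong\pi_1(M)$ is convex cocompact and $\delta(\Gamma)<1$.}

\vspace{0.2cm}

The underlying manifolds are known as well. They were determined up to
finite covers by Izeki \cite{Iz1}, and completely in \cite{CTZ}, by an
extension to orbifolds of Hamilton's Ricci flow with surgery
\cite{Ha}.

\vspace{0.2cm}

\textbf{Theorem (Chen-Tang-Zhu).} \textit{For a closed four-manifold
$M$ the following are equivalent: $\mathcal{R}(M)$ is nonempty; $M$
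carries a PIC metric; $M$ is diffeomorphic to a connected sum of copies
of $\Sp^4$, $\mathbb{RP}^4$ and compact manifolds locally isometric to
$\Sp^3\times\RR$. In this case $\pi_1(M)$ is virtually free.}

\vspace{0.2cm}

Much less is known about the space $\mathcal{R}(M)$ itself. Without
conformal flatness the Ricci flow is very effective for such problems.
Marques \cite{Ma} showed that the moduli space of positive scalar
curvature metrics on a closed orientable three-manifold is
path-connected, and Bamler and Kleiner \cite{BK} showed that the space
of these metrics is empty or contractible. Chen and Huang \cite{CH}
proved that the moduli space of PIC metrics is path-connected for a
certain list of orientable four-manifolds. The Ricci flow does not
preserve conformal flatness, however, and the paths it produces leave
$\mathcal{R}(M)$. Bamler and Kleiner asked whether $\mathcal{R}(M)$ is
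empty or contractible in dimension three. This has recently been
studied by Deng \cite{De}, who treats in particular the case of finite
fundamental group. In dimension four the first thing to decide is the
conformally flat counterpart of the theorems of Marques and Chen-Huang.

\vspace{0.2cm}

\textbf{Question.} \textit{Let $M$ be a closed four-manifold. Can any
two metrics in $\mathcal{R}(M)$ be joined, up to diffeomorphism, by a
path in $\mathcal{R}(M)$?}

\vspace{0.2cm}

We answer this for all closed four-manifolds. No assumption is made on
orientability or on the torsion of the fundamental group, and the two
metrics need only live on homeomorphic manifolds.

\vspace{0.2cm}

\textbf{Main Theorem.} \textit{Let $M$ and $M'$ be closed connected
smooth four-manifolds, and let $g\in\mathcal{R}(M)$ and
$g'\in\mathcal{R}(M')$. If $M$ and $M'$ are homeomorphic, then there
are a diffeomorphism $\varphi:M\to M'$ and a continuous path in
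$\mathcal{R}(M)$ from $g$ to $\varphi^*g'$.}

\vspace{0.2cm}

Taking $M=M'$ we obtain

\vspace{0.2cm}

\textbf{Corollary 1.} \textit{For every closed connected four-manifold
$M$, the moduli space $\mathcal{R}(M)/\mathrm{Diff}(M)$ is empty or
path-connected.}

\vspace{0.2cm}

\textbf{Corollary 2.} \textit{Two homeomorphic closed four-manifolds
which carry PIC metrics are diffeomorphic.}

\begin{proof}
By the theorem of Chen-Tang-Zhu both carry conformally flat metrics of
positive scalar curvature, so the Main Theorem applies.
\end{proof}

The proof of the Main Theorem has a geometric part and a topological
part.

In the geometric part we deform the group $\Gamma$ until the manifold
contains a round neck. Since $\delta<1$, almost every round
three-sphere misses the limit set. Such a sphere usually crosses its
own translates, so we cannot cut along it. We can nevertheless open an
infinitesimal gap along it and along all its translates at once.
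Finitely many of these gaps add up to a deformation which lengthens
every closed geodesic of $\HH^5/\Gamma$, and hence decreases $\delta$.
It follows that the groups obtained by lengthening do not stay in a
compact set. We then show that a group of this kind which lies far
enough out has a round sphere disjoint from all its other translates.
This gives a neck $\Sp^3/F\times I$, which can be stretched without
losing positivity of the scalar curvature. We cut it and cap the two
sides with cones. The result is an orbifold with simpler groups, and by
induction we arrive at a connected sum of round spherical orbifolds.

In the topological part we assemble these orbifolds into quotients of
$\Sp^3\times\RR$. A homeomorphism between two of the resulting sums
extends over the limit sets and thereby induces homeomorphisms between
the summands. A theorem of Cappell and Shaneson \cite{CS} then lets us
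deform corresponding summands into each other.

Several ideas are taken from earlier work. Opening gaps along disjoint
geodesics of a hyperbolic surface is Thurston's strip deformation
\cite{Th2}, whose infinitesimal form was developed by Danciger,
Gu\'eritaud and Kassel \cite{DGK}. Round spheres separating limit sets
of small dimension appear in Hou's work on classical Schottky groups
\cite{Ho1}, \cite{Ho2}. We do not claim that $\Gamma$ itself is
classical, and we do not use those results. Our search for a neck uses
graphs of minimal length in the manner of White \cite{Wh} and Souto
\cite{So}. Deformations attached to a connected sum decomposition were
studied by Izeki \cite{Iz2}. The induction through orbifolds with
isolated singularities, and the lemma on finite subgroups of $O(5)$
needed to reassemble them, come from \cite{CTZ}.

We do not determine the higher homotopy groups of the moduli space. Our
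method also stops at dimension four. For $n\geq5$ positive scalar
curvature only gives $\delta<(n-2)/2$, and the limit set may be
connected, as it is for the product of a hyperbolic surface with
$\Sp^{n-2}$.

Section 2 sets up the conformal connected sum and states the outcome of
the geometric part, Theorem \ref{structure}. This theorem is proved in
sections 3 and 4, and the Main Theorem is derived from it in section 5.
Two lemmas of hyperbolic geometry are proved in section 6.

\section{Conformal connected sum}

All orbifolds below are closed, four-dimensional and have at most
isolated singularities, so their local groups act freely on $\Sp^3$. We
call an orbifold with a flat conformal structure \textbf{positive} if
the form
$$
Q_g(u)=\int\big(6|\nabla u|^2+Ru^2\big)\,dv_g
$$
is positive definite for one, and hence every, metric $g$ in the
conformal class. Two positive orbifolds are \textbf{equivalent},
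written $X\sim X'$, if after identifying them by some diffeomorphism
their conformal structures are joined by a continuous path of positive
flat conformal structures. For oriented equivalence the diffeomorphism
has to preserve orientation.

Multiplying each metric of such a path by the square of the normalized
first eigenfunction of $-6\Delta+R$ gives a path of metrics with $R>0$.
Moreover the functions $u>0$ for which $u^2g$ has positive scalar
curvature form a convex set. So the Main Theorem amounts to the
statement that \emph{homeomorphic positive manifolds are equivalent}.

Let $Y$ be a positive orbifold, possibly disconnected. A \textbf{gluing
datum} $\mathcal{A}$ on $Y$ is a finite set of triples
$(p_j,p_j',A_j)$. The points $p_j,p_j'$ are all distinct, and $A_j$ is
a conformal linear isomorphism between the uniformizing tangent spaces
at $p_j$ and $p_j'$ which conjugates the local groups. Choose disjoint
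conformal charts $\bar{\mathbb{B}}^4/F_j$ centered at $p_j$ and $p_j'$
in which $A_j$ is a positive multiple of the identity. By $s=-\log|x|$
each punctured chart is conformal to $\Sp^3/F_j\times[0,\infty)$. Cut
off both half cylinders at $s=T_j$ and identify the two boundaries by
the identity of $\Sp^3/F_j$. This gives a conformally flat orbifold
$Y(T)$, where $T=(T_j)$. For manifolds the construction is Kulkarni's
\cite{Ku}, and the next lemma is a version of Kobayashi's connected sum
estimate \cite{Ko}.

\begin{lemma}\label{long}
$Y(T)$ is positive when all $T_j$ are at least some $T_0$. The number
$T_0$ can be chosen uniformly for a compact continuous family of
positive structures, gluing data and charts.
\end{lemma}

\begin{proof}
Let $g$ be a conformal metric on $Y$ which is Euclidean in the charts.
Let $h=w^2g$, where $w$ is smooth and positive away from the marked
points and $w=1/|x|$ in the charts. If $u$ vanishes near the marked
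points, then positivity and Hardy's inequality give
$$
Q_h(u)=Q_g(wu)\geq c'\|wu\|_{H^1(g)}^2\geq c\int w^2(wu)^2dv_g
=c\int u^2dv_h .
$$
The metric $h$ descends to $Y(T)$ and has $R=6$ on the cylinders. Take
functions with $\chi_0^2+\chi_1^2=1$ and $|\nabla\chi_i|\leq C/T_0$,
such that $\chi_1$ is supported in the cylinders and $\chi_0$ vanishes
near their middle slices. On $Y(T)$ we get
\begin{align*}
Q_h(u)&=Q_h(\chi_0u)+Q_h(\chi_1u)
-6\int\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)u^2\\
&\geq\big(\min\{c,6\}-12C^2T_0^{-2}\big)\int u^2 .
\end{align*}
The constants are uniform in compact families.
\end{proof}

We denote the equivalence class of $Y(T)$, for large $T_j$, by
$\#(Y,\mathcal{A})$ and call it a \textbf{conformal connected sum} of
the components of $Y$. Lemma \ref{long} has three consequences.

(S1) The class does not depend on the charts. Indeed, shrinking a chart
only shifts $s$. Two charts with proportional differentials differ by a
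dilation and a special conformal map commuting with $F_j$, and on a
small ball these can be deformed to the identity.

(S2) The class does not change if $Y$ is deformed through positive
structures and $\mathcal{A}$ is deformed continuously. Indeed, there is
a unique germ of conformal chart with a given differential in which the
conformal factor of the metric is critical at the center, and it
depends continuously on the data. Note also that any gluing datum can
be carried along a path of metrics, since orthonormal frames can be
carried along equivariantly by the positive square root of the change
of metric.

(S3) The gluings can be performed in stages and in any order, because
the $T_j$ can be increased independently.

For manifolds the sum takes a familiar form. We give $\Sp^3\times\Sp^1$
and the non-orientable bundle $\Sp^3\widetilde{\times}\Sp^1$ their
standard structures.

\begin{lemma}\label{sum}
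Let $Y$ be a disjoint union of connected positive manifolds
$Y_1,\dots,Y_k$, and suppose that $M=\#(Y,\mathcal{A})$ is connected.
Then for some $b\geq0$
$$
M\sim Y_1\#\cdots\#Y_k\#\,bB,
$$
where $B=\Sp^3\times\Sp^1$ if $M$ is orientable and
$B=\Sp^3\widetilde{\times}\Sp^1$ otherwise. In the orientable case the
right side is determined by the oriented equivalence classes of the
summands. In the non-orientable case it is determined by their
equivalence classes. Summands $\Sp^4$ may be omitted.
\end{lemma}

\begin{proof}
The conformal frame bundle of a connected manifold has two components
if the manifold is orientable, and one otherwise. By (S2) and (S3) the
oriented sum is therefore well defined, commutative and associative. If
one summand is non-orientable, we start from it and attach the others
one at a time, and then no choice matters. The sum $Y_1\#\Sp^4$ is
conformal to $Y_1$, because the complement of a round ball in $\Sp^4$
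is a round ball.

First perform the gluings along a spanning tree. Each remaining one
glues a connected manifold $P$ to itself. Write $P\sim P\#\Sp^4$ and
move the two points to antipodal points of the summand $\Sp^4$. Gluing
$\Sp^4$ to itself at these points gives the mapping torus of an element
of $O(4)$. So the result is $P\#(\Sp^3\times\Sp^1)$ or
$P\#(\Sp^3\widetilde{\times}\Sp^1)$. If $P$ is non-orientable these two
are equivalent, since the space of triples $(p,p',A)$ on $P$ is then
connected. Hence for non-orientable $M$ all the handles can be taken to
be non-orientable.
\end{proof}

We turn to Kleinian groups. Put $\HH=\HH^5$, fix $o\in\HH$, and let
$\Gamma$ be a finitely generated group. A representation
$\rho:\Gamma\to\Isom(\HH)$ is convex cocompact if
$\gamma\mapsto\rho(\gamma)o$ is a quasi-isometric embedding. We write
$\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$, and
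$\ell_\rho\geq\ell_{\rho'}$ if this inequality holds for every
$\gamma$. The following facts about a faithful convex cocompact $\rho$
with $\Omega\neq\emptyset$ will be used.

(K1) All representations near $\rho$ are faithful and convex cocompact,
with uniform quasi-isometry constants. Their quotients $\Omega/\Gamma$
are compact and diffeomorphic, and the flat conformal structures vary
continuously \cite{Su2}, \cite{Iz3}, \cite{Th1}.

(K2) The Hausdorff dimension of $\Lambda$ is $\delta(\rho)$ \cite{Su1}.

(K3) $\Omega/\Gamma$ is positive if and only if $\delta(\rho)<1$
\cite{Na}. (If $\Gamma$ has torsion, pass to a torsion free subgroup of
finite index. This changes neither condition.)

We call an orbifold with at most isolated singularities
\textbf{admissible} if it is of the form $\Omega/\Gamma$, with
$\Gamma\subset\Isom(\HH)$ convex cocompact, virtually free and
$\delta(\Gamma)<1$. Admissible orbifolds are connected and positive. By
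the two theorems quoted in the introduction, every connected positive
manifold is admissible. The geometric part of the paper is the proof of

\begin{theorem}\label{structure}
Every admissible orbifold is equivalent to a conformal connected sum of
finitely many round orbifolds $\Sp^4/\Delta_j$, where each
$\Delta_j\subset O(5)$ is finite and $\Sp^4/\Delta_j$ has at most
isolated singularities.
\end{theorem}

We shall use that a finitely generated virtually free group acts on a
locally finite tree cocompactly, with finite stabilizers and without
inversions \cite{KPS}.

\section{Lengthening the closed geodesics}

A \textbf{slab} is the closed region of $\HH$ between two hyperplanes
at positive distance. In suitable upper half space coordinates it is
$\{a\leq|x|\leq b\}$. We call it \textbf{clear} if its closure in
$\HH\cup\Sp^4$ does not meet $\Lambda$. Since $\Gamma$ acts properly on
$\HH\cup\Omega$, the translates of a clear slab form a locally finite
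family in $\HH$. Let $\mathfrak{g}$ be the space of Killing fields of
$\HH$. We write $\exp(tX)$ for the flow of $X\in\mathfrak{g}$.

\begin{proposition}\label{lengthen}
Let $\Gamma$ be virtually free and let $\rho$ be faithful and convex
cocompact with $\delta(\rho)<1$. Then there are a smooth path of
representations $\rho_t$ with $\rho_0=\rho$ and constants $c,t_0>0$
such that
$$
\ell_{\rho_t}(\gamma)\geq e^{ct}\ell_\rho(\gamma)\qquad
\text{for all }\gamma\in\Gamma,\ 0\leq t\leq t_0 .
$$
\end{proposition}

\begin{proof}
By (K1) and the Morse lemma there is a closed ball $D=\bar B(o,r)$ such
that, for every $\rho'$ near $\rho$, the axes of all loxodromic
elements of $\rho'(\Gamma)$ lie in $\rho'(\Gamma)D$. In the first two
steps we write $\gamma$ for $\rho(\gamma)$.

Step 1: We construct a smooth vector field $V$ on $\HH$ such that
\begin{equation}\label{cocycle}
u(\gamma):=V-\gamma_*V\in\mathfrak{g}\quad\text{for all }\gamma\in\Gamma,
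\end{equation}
and such that $\langle\nabla_vV,v\rangle\geq2c>0$ for all unit vectors
$v$ based in $D$.

Fix a unit vector $v_0$ at a point $x_0$, and use the ball model
centered at $x_0$. By (K2), $\Lambda$ can be covered by spherical caps
whose radii have arbitrarily small sum. The great spheres which meet a
cap of radius $\varepsilon$ have measure at most $C\varepsilon$. So
almost every great sphere misses $\Lambda$, and there is a hyperplane
through $x_0$, transverse to $v_0$, whose boundary misses $\Lambda$.

Take upper half space coordinates in which this hyperplane is
$\{|x|=1\}$. Let $\tau=\log|x|$ and let $X$ be the Killing field which
generates the dilations, so that $X=|X|^2\nabla\tau$. For small $\eta$
the slab $S=\{|\tau|\leq\eta\}$ is clear. Let $\chi$ be smooth and
nondecreasing, with $\chi=0$ on $(-\infty,-\eta]$, $\chi=1$ on
$[\eta,\infty)$ and $\chi'(0)>0$. The field $W=\chi(\tau)X$ satisfies
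\begin{equation}\label{expand}
\langle\nabla_vW,v\rangle=\chi'(\tau)\,|X|^2\,d\tau(v)^2\geq0,
\end{equation}
with strict inequality for $v=v_0$. Put
$\varepsilon_\gamma=\chi(\tau(\gamma^{-1}o))$ and
$$
V^{v_0}=\sum_{\gamma\in\Gamma}\gamma_*(W-\varepsilon_\gamma X).
$$
The term indexed by $\gamma$ vanishes on any ball about $o$ which is
disjoint from $\gamma S$, so the sum is locally finite. For
$\alpha\in\Gamma$ we have
$$
V^{v_0}-\alpha_*V^{v_0}=\sum_\gamma
(\varepsilon_{\alpha^{-1}\gamma}-\varepsilon_\gamma)\,\gamma_*X .
$$
Only those $\gamma$ for which $\gamma S$ meets the segment
$[o,\alpha o]$ contribute, so this is a Killing field. By
(\ref{expand}), $\langle\nabla_vV^{v_0},v\rangle$ is nonnegative
everywhere and positive for $v$ near $v_0$. This is true regardless of
how the translates of $S$ cross each other. The unit tangent bundle
over $D$ is compact, so a finite sum of fields $V^{v_0}$ is the
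required $V$.

Step 2: We find a smooth path $\rho_t$ with
$\frac{d}{dt}\big|_{t=0}\rho_t(\gamma)\rho(\gamma)^{-1}=u(\gamma)$.

By (\ref{cocycle}) we have $u(\alpha\beta)=u(\alpha)+\alpha_*u(\beta)$.
So $Y\mapsto\gamma_*Y+u(\gamma)$ is an affine action of $\Gamma$ on
$\mathfrak{g}$. Let $\Gamma$ act on a tree with finite stabilizers. A
finite group of affine maps has a fixed point, so there is an
equivariant map $w\mapsto Y_w$ from the vertices to $\mathfrak{g}$. For
an edge path $w=w_0,w_1,\dots,w_m=w'$ put
$$
P_t(w,w')=\exp\big(t(Y_{w_1}-Y_{w_0})\big)\cdots
\exp\big(t(Y_{w_m}-Y_{w_{m-1}})\big).
$$
This depends only on the endpoints, and we have
$$
P_t(w,w')P_t(w',w'')=P_t(w,w''),\qquad
P_t(\gamma w,\gamma w')=\gamma P_t(w,w')\gamma^{-1}.
$$
Hence, for a fixed vertex $w$,
$$
\rho_t(\gamma)=\exp(tY_w)\,P_t(w,\gamma w)\,\rho(\gamma)\,\exp(-tY_w)
$$
is a homomorphism. Its derivative at $t=0$ is
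$Y_{\gamma w}-\gamma_*Y_w=u(\gamma)$.

Step 3: We estimate the lengths. Let
$u_t(\gamma)=\dot\rho_t(\gamma)\rho_t(\gamma)^{-1}\in\mathfrak{g}$,
which is a cocycle for $\rho_t$. Choose a smooth $\psi\geq0$ with
compact support which is positive on $D$, and define
$$
V_t(x)=\frac{\sum_\gamma\psi(\rho_t(\gamma)^{-1}x)\,
\big(\rho_t(\gamma)_*V+u_t(\gamma)\big)(x)}
{\sum_\gamma\psi(\rho_t(\gamma)^{-1}x)}
$$
on the open set where the denominator is positive. This set contains
$\rho_t(\Gamma)D$. The cocycle identity gives
$V_t-\rho_t(\gamma)_*V_t=u_t(\gamma)$, and (\ref{cocycle}) gives
$V_0=V$. By (K1) only a fixed finite set of terms contributes near $D$
for small $t$. So $V_t\to V$ in $C^1(D)$, and for $t\leq t_0$ we have
$\langle\nabla_vV_t,v\rangle\geq c$ for unit vectors over $D$. The
symmetric part of $\nabla V_t$ is invariant under $\rho_t(\Gamma)$, so
the same bound holds over $\rho_t(\Gamma)D$.

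Let $\gamma$ have infinite order. Put $\ell=\ell_{\rho_t}(\gamma)$ and
let $a(s)$ be the unit speed axis of $\rho_t(\gamma)$, with
$\rho_t(\gamma)a(0)=a(\ell)$. The function
$t'\mapsto d(a(0),\rho_{t'}(\gamma)a(0))-\ell_{\rho_{t'}}(\gamma)$ is
smooth near $t$ and nonnegative, and it vanishes at $t'=t$. So the
first variation formula gives
$$
\frac{d\ell}{dt}=\langle u_t(\gamma),a'\rangle\big|_{s=\ell}
=\langle V_t,a'\rangle\Big|_{s=0}^{s=\ell}
=\int_0^\ell\langle\nabla_{a'}V_t,a'\rangle\,ds\geq c\ell .
$$
Elements of finite order have length zero for all $t$.
\end{proof}

\section{Necks}

\begin{definition}
A \textbf{neck} for a convex cocompact group $\Gamma$ is a clear slab
$S$ such that

(i) there are limit points on both sides of $S$, and

(ii) each $\gamma\in\Gamma$ either preserves each of the two boundary
hyperplanes of $S$, or moves the closure of $S$ in $\HH\cup\Sp^4$ off
itself.
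\end{definition}

\subsection{Existence of a neck}

In this subsection $\Gamma$ is virtually free and not virtually cyclic.
We use the Gromov product
$(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$ and the inequality
$(y|z)_x\geq\min\{(y|w)_x,(w|z)_x\}-\log 2$.

\begin{proposition}\label{dichotomy}
Let $\rho_0,\rho_1,\rho_2,\dots$ be faithful convex cocompact
representations of $\Gamma$ with $\ell_{\rho_i}\geq\ell_{\rho_0}$. Then
either some $\rho_i(\Gamma)$ has a neck, or, after conjugating each
$\rho_i$, a subsequence converges.
\end{proposition}

\begin{proof}
Fix a free normal subgroup $N\subset\Gamma$ of finite index, and let
$k\geq2$ be its rank. A \emph{carrier} for $\rho_i$ is a pair $(T,f)$.
Here $T$ is a locally finite tree on which $\Gamma$ acts cocompactly,
with finite stabilizers and without inversions, and $f:T\to\HH$ is a
$\rho_i$-equivariant map which is geodesic on each edge. Carriers
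exist. Let $|e|$ denote the length of $f(e)$. The length of the carrier
is the sum of $|e|$ over the edges of the finite graph $N\backslash T$.

The length does not increase if we pass to the minimal invariant
subtree, erase the vertices of valence two, straighten the edges, and
bisect those which are inverted. After this $N\backslash T$ has at most
$6k$ edges. Choose for each $i$ a carrier $(T_i,f_i)$ of this form
whose length is within $1$ of the infimum over all carriers.

After passing to a subsequence, the edges fall into two
$\Gamma$-invariant classes. The \emph{short} edges have length bounded
independently of $i$, and the least length of a \emph{long} edge tends
to infinity. A \emph{cluster} is a connected component $C$ of the union
of all vertices and all short edges. Let $\Gamma_C$ be its stabilizer
and $N_C=N\cap\Gamma_C$. Below $K$ denotes constants independent of $i$
and of the cluster, and we mostly drop the index $i$. Note that the
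valence of $T$ is at most $12k$.

Step 1: We claim that, with $d_C$ the combinatorial distance,
\begin{equation}\label{qi}
d(f(v),f(w))\geq K^{-1}d_C(v,w)-K\qquad\text{for all vertices }v,w\in C.
\end{equation}

The graph $N_C\backslash C$ embeds in $N\backslash T$. A maximal tree
in it gives a free basis $g_1,\dots,g_m$ of $N_C$, with $m\leq 6k$,
which moves some vertex $v\in C$ by at most $12k+1$ edges. So the
elements $g_a$ and $g_ag_b$ have $\ell_{\rho_0}\leq\ell_{\rho_i}\leq K$.
Since $\rho_0$ is convex cocompact, their translation lengths in a
fixed Cayley tree of $N$ are also at most $K$. If the axes of $g_a$ and
$g_b$ in this tree are disjoint, their distance is at most half the
translation length of $g_ag_b$. By Helly's property for subtrees, some
vertex lies within $K$ of all the axes. After replacing $C$ by an
$N$-translate, the tuple $(g_1,\dots,g_m)$ therefore belongs to a
finite set which is independent of $i$.

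Finitely generated subgroups of a free group are undistorted. Hence
$\ell_{\rho_0}(g)\geq K^{-1}|g|$ for every cyclically reduced word $g$
of length $|g|$ in $g_1,\dots,g_m$. For any reduced word $g$ there is
$s\in\{1,g_a^{\pm1}\}$ such that $sg$ is cyclically reduced and
$|sg|\geq|g|$. Thus
$$
d(f(v),f(gv))\geq\ell_{\rho_i}(sg)-K\geq\ell_{\rho_0}(sg)-K
\geq K^{-1}|g|-K .
$$
Every vertex of $C$ is within $6k$ edges of the orbit $N_Cv$, and
(\ref{qi}) follows.

Suppose that there are no long edges. Then $N_C=N$, and along a
subsequence the basis $(g_a)$ is constant. Conjugate so that
$f_i(v)=o$. Then a subsequence of $\rho_i|_N$ converges, and the limit
is convex cocompact by Lemma \ref{dominate}. Choose three nontrivial
elements $g\in N$ with distinct attracting points in $\partial N$. For
$\gamma\in\Gamma$, the map $\rho_i(\gamma)$ takes the attracting points
of the three $\rho_i(g)$ to those of the three
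$\rho_i(\gamma g\gamma^{-1})$. Both triples converge to triples of
distinct points, so $\rho_i(\gamma)$ is bounded. This gives the second
alternative. From now on we assume that there are long edges.

Let $Z_C$ be the closed convex hull of $f(C)$. By (\ref{qi}) and the
Morse lemma, $Z_C$ lies in the $K$-neighborhood of $f(C)$. The center
of a finite orbit in a tree is fixed, and there are no inversions, so
(\ref{qi}) also gives the following.

\smallskip
$(*)$ \emph{If $F\subset\Gamma_C$ is finite, $w$ is a vertex of $C$ and
$f(Fw)$ has bounded diameter, then $F$ fixes a vertex $w'$ of $C$ with
$d(f(w),f(w'))$ bounded.}
\smallskip

For an oriented long edge $e$, let $e(t)$, $0\leq t\leq|e|$, be the
unit speed parametrization of its image. Put $x_e=e(0)$ and
$y_e=e(|e|)$, and let $\bar e$ be the reversed edge. We say that $e$
\emph{leaves} $C$ if its initial vertex lies in $C$.

Step 2: We claim that if $e$ leaves $C$, then
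\begin{equation}\label{slide}
|e|\leq d(y_e,Z_C)+K .
\end{equation}

The point $z\in Z_C$ nearest to $y_e$ is fixed by the stabilizer
$\Gamma_e$, and it is within $K$ of the image of a vertex of $C$. By
$(*)$ there is a vertex $w'\in C$ fixed by $\Gamma_e$ with
$d(f(w'),z)\leq K$. Detach the initial end of $e$ and attach it to
$w'$, and do the same equivariantly for all translates of $e$. The
result is again a tree, because collapsing the clusters gives the same
tree as before. So we have a new carrier. Only the edges in the orbit
of $e$ have changed, and their new length is at most $d(y_e,Z_C)+K$.
Since $(T,f)$ minimizes length up to $1$, we get (\ref{slide}).

Let $\pi$ be the nearest point projection to $Z_C$. By (\ref{slide})
and Lemma \ref{projection} there is a constant $K_1$ such that
\begin{equation}\label{foot}
d(\pi y_e,x_e)\leq K_1,\qquad
(z|y_e)_{x_e}\geq K_1\ \Rightarrow\ z\notin Z_C\text{ and }
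d(\pi z,x_e)\leq K_1 .
\end{equation}

Step 3: We claim that if $e\neq e'$ are long edges leaving the same
cluster $C$, then
\begin{equation}\label{fold}
(y_e|y_{e'})_{x_e}\leq K .
\end{equation}

Suppose instead that these products tend to infinity along a
subsequence, and put $x=x_e$. By (\ref{foot}), a long edge $e''$ which
leaves $C$ and has $(y_e|y_{e''})_x\geq K_1$ satisfies
$d(x_{e''},x)\leq2K_1$. By (\ref{qi}) and the bound on the valence, the
number of such edges is bounded. So along a further subsequence there
are numbers $t=t_i\to\infty$ and sets $\mathcal{E}=\mathcal{E}_i$ of
long edges leaving $C$, of bounded cardinality and containing $e$ and
$e'$, such that
$$
(y_e|y_{e''})_x\geq3t\quad\text{for }e''\in\mathcal{E},\qquad
(y_e|y_{e''})_x\leq K\quad\text{for all other long $e''$ leaving }C .
$$
We may also assume that every long edge has length at least $3t$.

Suppose that $\gamma\mathcal{E}\cap\mathcal{E}\neq\emptyset$. Then
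$\gamma\in\Gamma_C$, and $\gamma$ moves $x$ by at most $4K_1$. The
inequality for Gromov products gives $(y_e|y_{\gamma e''})_x\geq3t-K$
for every $e''\in\mathcal{E}$. So $\gamma\mathcal{E}=\mathcal{E}$ when
$i$ is large. Thus distinct translates of $\mathcal{E}$ are disjoint.

The stabilizer $F$ of $\mathcal{E}$ is finite. The points $e''(t)$ with
$e''\in\mathcal{E}$ form an $F$-invariant set of diameter at most $K$.
Its circumcenter $q$ is fixed by $F$. By $(*)$, $F$ also fixes a vertex
$w\in C$ with $d(f(w),x)\leq K$. Add a new vertex, mapped to $q$, and
join it to $w$ by a new edge. Attach the initial ends of all edges in
$\mathcal{E}$ to the new vertex. Do the same equivariantly for all
translates of $\mathcal{E}$. As in Step 2 we obtain a carrier.

The new edges have length at most $t+K$. Each end that was moved
shortens its edge by at least $t-K$, even if both ends of the edge were
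moved. Let $m\geq1$ be the number of $N$-orbits of translates of
$\mathcal{E}$. Since $N\cap F=1$, there are $m$ new edges and
$m|\mathcal{E}|\geq2m$ moved ends in the quotient graph. So the length
decreases by at least $2m(t-K)-m(t+K)$, which tends to infinity. This
contradiction proves (\ref{fold}).

Step 4: We find the neck. For an oriented long edge $e$, consider the
hyperplane perpendicular to it at $e(|e|/4)$. Let $H_e$ be the open
half space bounded by this hyperplane which contains $y_e$. For
$z\in H_e$ the angle at $e(|e|/4)$ between $x_e$ and $z$ is obtuse, so
$$
(z|y_e)_{x_e}\geq|e|/4-K .
$$
Let $i$ be large and let $e$ leave $C$. By (\ref{foot}), $H_e$ is
disjoint from $Z_C$. Suppose that $e'\neq e$ is another long edge
leaving $C$ and that $z\in H_e\cap H_{e'}$. By (\ref{foot}), $x_e$ and
$x_{e'}$ are both within $K_1$ of $\pi z$. Then
$(y_e|y_{e'})_{x_e}\geq\frac14\min\{|e|,|e'|\}-K$, contrary to
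(\ref{fold}). Hence the half spaces of the long edges leaving $C$ are
disjoint from each other and from $Z_C$.

Now let $e$ end in the cluster $C'$. Then $Z_{C'}$, and $H_{e''}$ for
every long $e''\neq\bar e$ leaving $C'$, lie in
$\HH\setminus H_{\bar e}$, which is contained in $H_e$. By induction
along the tree, $\HH\setminus H_{\bar e}$ contains the images of all
vertices beyond $e$, and the regions $H_{e''}\cap H_{\bar e''}$ of all
long edges beyond $e$. The same holds with $e$ and $\bar e$
interchanged. So the open regions $H_e\cap H_{\bar e}$ of distinct
unoriented long edges are disjoint, and they contain no image of a
vertex.

Let $S\subset H_e\cap H_{\bar e}$ be the slab between the hyperplanes
perpendicular to $e$ at $e(|e|/3)$ and $e(2|e|/3)$. The limit set is
the set of accumulation points of the images of the vertices, so $S$ is
clear. Condition (ii) holds because there are no inversions. Since $T$
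is minimal, there are infinitely many vertices on each side of $e$, and
this gives (i).
\end{proof}

\begin{proposition}\label{neck}
Let $\rho_0$ be faithful and convex cocompact with $\delta(\rho_0)<1$.
Then a conjugate of $\rho_0$ can be joined, through representations
with these properties, to one whose image has a neck.
\end{proposition}

\begin{proof}
Let $\mathcal{U}$ be the set of faithful convex cocompact
representations with $\delta<1$. Positivity is an open condition, so by
(K1) and (K3) the set $\mathcal{U}$ is open in
$\mathrm{Hom}(\Gamma,\Isom(\HH))$. The latter is semialgebraic, hence
locally path-connected. So the union $\mathcal{P}$ of those path
components of $\mathcal{U}$ which contain a conjugate of $\rho_0$ is
closed in $\mathcal{U}$. It is also invariant under conjugation. Put
$$
\mathcal{D}=\{\rho\in\mathcal{P}:\ \ell_\rho\geq\ell_{\rho_0}\}.
$$
Fix $\gamma_0\in\Gamma$ of infinite order, and choose
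$\rho_i\in\mathcal{D}$ such that $\ell_{\rho_i}(\gamma_0)$ tends to its
supremum over $\mathcal{D}$.

Suppose that no element of $\mathcal{D}$ has a neck. By Proposition
\ref{dichotomy} we may assume that $\rho_i\to\rho$, and then
$\ell_\rho\geq\ell_{\rho_0}$. By Lemma \ref{dominate}, $\rho$ is convex
cocompact with $\delta(\rho)\leq\delta(\rho_0)$. Its kernel is finite,
hence trivial, because nontrivial isometries of a fixed finite order
cannot converge to the identity. So $\rho\in\mathcal{U}$, hence
$\rho\in\mathcal{D}$, and the supremum is attained at $\rho$. But for
small $t>0$ the representation given by Proposition \ref{lengthen} lies
in $\mathcal{D}$ and makes $\gamma_0$ longer. This is a contradiction.
\end{proof}

\subsection{Surgery along a neck}

For a finitely generated virtually free group $\Gamma$, let $c(\Gamma)$
be the least rank of a free subgroup of finite index.

\begin{proposition}\label{surgery}
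Let $X=\Omega/\Gamma$ be admissible and suppose that $\Gamma$ has a
neck. Then $X\sim\#(Y,\mathcal{A})$, where $\mathcal{A}$ consists of
one triple and each component of $Y$ is an admissible orbifold whose
group $\Gamma'$ satisfies $c(\Gamma')<c(\Gamma)$.
\end{proposition}

\begin{proof}
Write the neck as $S=\{|\log|x||\leq T_*\}$, and let $W=\{|x|=1\}$. The
stabilizer $F$ of $S$ is a finite subgroup of $O(4)$. It acts freely on
$\Sp^3$, since otherwise $X$ would have a segment of singular points.
So $X$ contains an embedded cylinder $\Sp^3/F\times[-T_*,T_*]$. Cut it
in the middle and close both sides by round balls modulo $F$. This
gives a conformally flat orbifold $Y$ and a triple $\mathcal{A}$ such
that $X=Y(T_*)$.

The translates of $W$ are disjoint and locally finite. They cut $\HH$
into closed convex regions $P$, which are the vertices of a tree on
which $\Gamma$ acts with finite edge stabilizers. Let $\Gamma_P$ be the
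stabilizer of $P$ and let $\bar P$ be the closure of $P$ in
$\HH\cup\Sp^4$. By (i), $P$ meets the convex hull of $\Lambda$. The
intersection is convex, and $\Gamma_P$ acts on it cocompactly. So
$\Gamma_P$ is convex cocompact with limit set $\Lambda\cap\bar P$. Its
domain of discontinuity is the union of $\Omega\cap\bar P$ and the
round balls cut off by the walls of $P$. The quotient of this domain by
$\Gamma_P$ is thus a component of $Y$, and every component arises in
this way. Since $\delta(\Gamma_P)\leq\delta(\Gamma)$, the components
are admissible.

Let $N\subset\Gamma$ be free of finite index and of rank $c(\Gamma)$.
It acts on the tree with trivial edge stabilizers, so $N\cap\Gamma_P$
is a free factor of $N$. By (i) its limit set is not all of $\Lambda$,
so it is a proper free factor. Hence $c(\Gamma_P)<c(\Gamma)$.

It remains to show that $Y(T)$ is positive for every $T\geq T_*$. Cut
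$\HH$ along all translates of $W$, and insert equivariantly a copy of
the slab $\{|\log|x||\leq T-T_*\}$ in each cut. We obtain a simply
connected hyperbolic manifold $\HH_T$ with an isometric action of
$\Gamma$. The same insertion in the compact orbifold
$(\HH\cup\Omega)/\Gamma$ gives a conformal compactification of
$\HH_T/\Gamma$ with boundary $Y(T)$. So $\HH_T$ is complete, hence
isometric to $\HH$, and $Y(T)$ is the quotient of the domain of
discontinuity of the new action.

The metric of a slab has the form $g_W+\phi^2d\tau^2$, where
$\tau=\log|x|$ and $\phi$ is a function on $W$. Collapsing the inserted
slabs along the $\tau$-lines is therefore an equivariant $1$-Lipschitz
map $\HH_T\to\HH$. It follows that the new action is convex cocompact
and has critical exponent at most $\delta(\Gamma)<1$. By (K3), $Y(T)$
is positive.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{structure}]
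Let $X=\Omega/\Gamma$ be admissible. We use induction on $c(\Gamma)$.
If $\Gamma$ is finite, it is conjugate into $O(5)$ and there is nothing
to prove. If $\Gamma$ is infinite and virtually cyclic, it preserves a
geodesic, and a thin slab perpendicular to this geodesic at a generic
point is a neck. In the remaining case, Proposition \ref{neck} together
with (K1) and (K3) lets us replace $X$ by an equivalent admissible
orbifold whose group has a neck.

So we may write $X\sim\#(Y,\mathcal{A})$ as in Proposition
\ref{surgery}. By induction $Y\sim Y_0(T)$, where $Y_0$ is a disjoint
union of round orbifolds with a gluing datum $\mathcal{A}_0$ and $T$ is
large. Carry $\mathcal{A}$ along this equivalence. If its two points
are singular, they lie outside the cylinders of $Y_0(T)$, which contain
no singular points. If they are regular, move them out of the
cylinders. We obtain a gluing datum $\mathcal{A}'$ on $Y_0$, and (S2)
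and (S3) give $X\sim\#(Y_0,\mathcal{A}_0\cup\mathcal{A}')$.
\end{proof}

\section{Proof of Main Theorem}

We need two results on finite groups.

\begin{lemma}[\cite{CTZ}, Lemma 5.2 of the arXiv version]\label{ctz}
Let $\Delta\subset O(5)$ be a finite group in which every nontrivial
element has a fixed space of dimension at most one. Then $\Delta$
preserves a line in $\RR^5$ and acts freely on the unit sphere of its
orthogonal complement.
\end{lemma}

\begin{theorem}[Cappell-Shaneson \cite{CS}]\label{cs}
If two real representations of a finite group have dimension at most
five and are conjugate by a homeomorphism, then they are linearly
isomorphic.
\end{theorem}

By a \textbf{cylindrical piece} we mean a closed manifold
$E=(\Sp^3\times\RR)/G$, where $G\subset O(4)\times\Isom(\RR)$ is
discrete, acts freely, and the kernel $F$ of $G\to\Isom(\RR)$ is
nontrivial. Then $F$ is the maximal finite normal subgroup of $G$, and
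$G/F$ is infinite cyclic or infinite dihedral.

\begin{lemma}\label{normal}
Every connected positive manifold $M$ is equivalent to a sum
\begin{equation}\label{form}
E_1\#\cdots\#E_m\#\,a\,\mathbb{RP}^4\#\,bB,
\end{equation}
where the $E_i$ are cylindrical pieces and $B$ is as in Lemma
\ref{sum}. The empty sum is $\Sp^4$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{structure}. By Lemma \ref{ctz} each summand
$\Sp^4/\Delta_j$ is $\Sp^4$ or $\mathbb{RP}^4$, or else it has one or
two singular points and their complement is conformal to
$(\Sp^3\times\RR)/\Delta_j$. In the last case the subgroup which acts
trivially on $\RR$ is the local group at the singular points, so it is
nontrivial. Since $M$ is a manifold, the gluing datum matches all the
singular points in pairs. By (S3) we may perform these gluings first,
and by (S1) we may use the ends of $(\Sp^3\times\RR)/\Delta_j$ as
charts. The gluing maps are then isometries of cylinders, and the
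singular summands combine into cylindrical pieces. Now apply Lemma
\ref{sum} to the remaining gluings.
\end{proof}

\begin{lemma}\label{pieces}
Homeomorphic cylindrical pieces $E$ and $E'$ are equivalent. If they
are oriented and the homeomorphism preserves orientation, then they are
equivalent as oriented manifolds.
\end{lemma}

\begin{proof}
We have two actions $(\alpha,\beta)$ and $(\alpha',\beta')$ of one
group $G$ on $\Sp^3\times\RR$, with $\alpha,\alpha':G\to O(4)$ and
$\beta,\beta':G\to\Isom(\RR)$, and a homeomorphism $h$ which conjugates
the first to the second. The actions $\beta$ and $\beta'$ of $G/F$ are
affinely conjugate. Rescaling the factor $\RR$ gives an equivalence, so
we may assume that $\beta=\beta'$. As $h$ is equivariant for the
elements which translate $\RR$, it preserves each end. Hence its degree
$d=\pm1$ is also its degree on $H_3(\Sp^3\times\RR)$.

Let $L\subset G$ be a finite subgroup. Then $\beta(L)$ fixes some
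$s_0\in\RR$, so $\alpha(L)$ and $\alpha'(L)$ act freely on $\Sp^3$. On
the two point compactification $\Sp^4$ of $\Sp^3\times\RR$, the two
actions of $L$ are the orthogonal actions $\alpha\oplus\epsilon$ and
$\alpha'\oplus\epsilon$, where $\epsilon$ is the linear part of
$\beta$. The cone on $h$ conjugates these representations on $\RR^5$.
By Theorem \ref{cs}, after cancelling $\epsilon$, there is $z\in O(4)$
with $z\alpha z^{-1}=\alpha'$ on $L$. Both $z$ and
$x\mapsto\mathrm{pr}_{\Sp^3}h(x,s_0)$ are equivariant maps between the
same two free actions of $L$ on $\Sp^3$. The degrees of two such maps
are congruent modulo $|L|$. Therefore
\begin{equation}\label{degree}
\det z=d\qquad\text{if }|L|\geq3 .
\end{equation}

Take $L=F$. If $|F|=2$, then $F$ acts by $\pm I$ in both actions and
any $z$ will do. So in all cases we can choose $z$ with $\det z=d$.
After conjugating the second action by $z^{-1}$, we have
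$\alpha=\alpha'$ on $F$ and $d=1$. In the oriented case the
orientations of $E$ and $E'$ now come from the same orientation of
$\Sp^3\times\RR$. It thus suffices to join $\alpha$ to $\alpha'$ by a
path $\alpha_t$ for which the actions $(\alpha_t,\beta)$ are free.

The centralizer $Z$ of $\alpha(F)$ in $SO(4)$ is connected. For $|F|=2$
it is $SO(4)$. For $|F|\geq3$ the group $\alpha(F)$ commutes with an
orthogonal complex structure \cite[Theorem 4.10]{Sc} and preserves no
line. So either $\RR^4$ is irreducible of complex or quaternionic type,
or it is the sum of two planes on which $F$ acts by rotations. The
centralizer is then $U(1)$, $Sp(1)$, $U(1)\times U(1)$ or $U(2)$.

Case i): $G/F$ is cyclic, so $G=F\rtimes\langle\gamma\rangle$. The
element $\alpha(\gamma)^{-1}\alpha'(\gamma)$ centralizes $\alpha(F)$.
Its determinant is $1$, because $h$ matches the orientation characters
of the two actions. Join $1$ to it by a path $z_t$ in $Z$, and put
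$\alpha_t=\alpha$ on $F$ and $\alpha_t(\gamma)=\alpha(\gamma)z_t$. These
actions are free, since the elements outside $F$ translate $\RR$.

Case ii): $G/F$ is dihedral, so $G=L_1*_FL_2$ with $|L_j|=2|F|\geq4$.
Choose $z_j\in O(4)$ with $z_j\alpha z_j^{-1}=\alpha'$ on $L_j$. Then
$z_j$ centralizes $\alpha(F)$, and $z_j\in Z$ by (\ref{degree}). Join
$1$ to $z_j$ by a path $z_j(t)$ in $Z$, and put
$\alpha_t=z_j(t)\alpha z_j(t)^{-1}$ on $L_j$. The two definitions agree
on $F$. An element which does not translate $\RR$ by a nonzero amount
is conjugate into $L_1$ or $L_2$, and these groups act freely on
$\Sp^3$. So the actions are free.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $h:M\to M'$ be a homeomorphism between connected positive
manifolds. If they are orientable, orient them so that $h$ preserves
orientation. By Lemma \ref{normal} we may assume that both are sums of
the form (\ref{form}). We mark the data of $M'$ with primes. The
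manifold $B$ is the same for both.

The group $\pi_1(M)$ is the free product of the groups
$G_i=\pi_1(E_i)$, of $a$ copies of $\ZZ_2$ and of $b$ copies of $\ZZ$.
Each $G_i$ is infinite and has a nontrivial finite normal subgroup, so
it is freely indecomposable and not cyclic. By the uniqueness of the
Grushko decomposition we have $m=m'$, $a=a'$ and $b=b'$. Moreover,
after renumbering, $h_*G_i$ is conjugate to $G_i'$.

Write $M=\Omega/\Gamma$ and $M'=\Omega'/\Gamma'$ as in the
introduction, so that $\Omega$ and $\Omega'$ are the universal covers.
The limit sets have Hausdorff dimension less than one. So they are
totally disconnected, and they do not separate any connected open
subset of $\Sp^4$. Thus $\Sp^4$ is the end compactification of both
$\Omega$ and $\Omega'$. Every lift of $h$ therefore extends to an
equivariant homeomorphism $\tilde h$ of $\Sp^4$.

Fix $i$ and choose the lift so that $\tilde h$ conjugates $G_i$ to
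$G_i'$. The complement of finitely many balls in $E_i$ is conformally
embedded in $M$. By Liouville's theorem, the action of $G_i$ on $\Sp^4$
is M\"obius conjugate to its given action on
$\Sp^3\times\RR=\Sp^4\setminus\{0,\infty\}$. So the quotient of the
domain of discontinuity of $G_i$ is $E_i$, and likewise for $G_i'$. The
map $\tilde h$ takes the two limit points of $G_i$ to those of $G_i'$.
Hence it descends to a homeomorphism $E_i\to E_i'$, which preserves
orientation in the oriented case. By Lemma \ref{pieces} we get
$E_i\sim E_i'$, again as oriented manifolds in the oriented case.

If $M$ is orientable, then $a=0$, and $B=\Sp^3\times\Sp^1$ has an
orientation reversing isometry. So the summands of $M$ and $M'$ have
the same oriented equivalence classes. If $M$ is non-orientable, they
have the same equivalence classes. In both cases Lemma \ref{sum} gives
$M\sim M'$. As explained at the beginning of section 2, this is the
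assertion of the Main Theorem.
\end{proof}

\section{Appendix}

We prove the two facts about hyperbolic space which were used in
section 4.

\begin{lemma}\label{dominate}
Let $\Gamma$ be finitely generated and not virtually cyclic. Let
$\rho_0$ be a convex cocompact representation and let $\rho$ be any
representation with $\ell_\rho\geq\ell_{\rho_0}$. Then $\rho$ is convex
cocompact and $\delta(\rho)\leq\delta(\rho_0)$.
\end{lemma}

\begin{proof}
We write $\gamma$ for $\rho_0(\gamma)$. Choose loxodromic elements
$s_1,s_2\in\Gamma$ with no common fixed point, and put $s_0=1$. We
claim that for some $C$ and all $\gamma$
$$
d(o,\gamma o)\leq\max_j\ell_{\rho_0}(s_j\gamma)+C .
$$
Otherwise there is a sequence $\gamma_i$ along which the difference of
the two sides tends to infinity. We may assume that $\gamma_io\to\xi$
and $\gamma_i^{-1}o\to\eta$ in $\Sp^4$. Choose $j$ with
$s_j\xi\neq\eta$ and put $g_i=s_j\gamma_i$. Then $g_io\to s_j\xi$ and
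$g_i^{-1}o\to\eta$, so the products $(g_io|g_i^{-1}o)_o$ are bounded.
Hence the axes of the $g_i$ stay at bounded distance from $o$, and
$d(o,g_io)-\ell_{\rho_0}(g_i)$ is bounded. This contradiction proves
the claim. Since
$$
\ell_{\rho_0}(s_j\gamma)\leq\ell_\rho(s_j\gamma)\leq
d(o,\rho(\gamma)o)+d(o,\rho(s_j)o),
$$
we get $d(o,\rho_0(\gamma)o)\leq d(o,\rho(\gamma)o)+C'$. Both
assertions follow.
\end{proof}

\begin{lemma}\label{projection}
For every $A\geq0$ there is $K_1$ with the following property. Let
$Z\subset\HH$ be closed and convex, with nearest point projection
$\pi$. Let $x\in Z$ and $y\in\HH$ satisfy $d(x,y)\leq d(y,Z)+A$. Then
$d(\pi y,x)\leq K_1$. Moreover every $z\in\HH$ with $(z|y)_x\geq K_1$
satisfies $z\notin Z$ and $d(\pi z,x)\leq K_1$.
\end{lemma}

\begin{proof}
The segment $[y,\pi y]$ makes an angle of at least $\pi/2$ with every
segment from $\pi y$ into $Z$. So by hyperbolic trigonometry there is a
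universal $\kappa$ such that
\begin{equation}\label{broken}
d(z,y)\geq d(z,\pi z)+d(\pi z,\pi y)+d(\pi y,y)-\kappa
\end{equation}
whenever $z\in Z$ or $d(\pi z,\pi y)\geq1$. Taking $z=x$ gives
$d(\pi y,x)\leq A+\kappa$. Now suppose that $z\in Z$ or that
$d(\pi z,x)\geq A+\kappa+1$. Then (\ref{broken}) applies and gives
$$
d(z,y)\geq d(z,\pi y)+d(y,Z)-\kappa\geq d(z,x)+d(x,y)-2A-2\kappa,
$$
that is, $(z|y)_x\leq A+\kappa$. So $K_1=A+\kappa+1$ has the required
property.
\end{proof}

\end{document}
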